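# A short proof of the Vatutin–Liu limit theorem for decomposable branching processes in a random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vatutin and Liu found the survival probability and a Yaglom-type limit law for a critical decomposable branching process whose first type lives in a random environment. Their proof rests on theorems of Afanasyev, Geiger–Kersting and Foster–Ney, and on a Tauberian theorem. We give a short proof that uses none of these. The main observation is that, until extinction, the logarithm of the population in the random environment stays within an integrable distance of a random walk. The $1/\log n$ asymptotics is then a gambler's ruin computation. The proof also weakens the moment assumptions and identifies the constant.

## 1. Statement and background

### The model

Particles have types $0,1,\dots,N$. The environment is an i.i.d. sequence $\mathfrak e_1,\mathfrak e_2,\dots$ of copies of a random probability law $\mathfrak e$ on $\mathbb N_0^{N+1}$. Given the environment, particles reproduce independently.

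- A type $0$ particle of generation $k-1$ has an offspring vector with law $\mathfrak e_k$.
- A particle of type $i\ge1$ has children of types $i,\dots,N$ only. Their numbers $(\eta_{ii},\dots,\eta_{iN})$ have a fixed law.

Let $X_n$ be the number of type $0$ particles in generation $n$, and let $\mathbf Z_n=(Z_{n1},\dots,Z_{nN})$ count the other types. Under $\mathbb P_x$ we start from $X_0=x$ and $\mathbf Z_0=\mathbf 0$. We write $\mathbb P=\mathbb P_1$.

Let $(\xi_0,\dots,\xi_N)$ have conditional law $\mathfrak e$, and put
$$\mu=\mathbb E[\xi_0\mid\mathfrak e],\qquad \rho=\log\mu,\qquad \theta=\mathbb E[\xi_1\mid\mathfrak e],\qquad \Theta=\mathbb E[\xi_1+\dots+\xi_N\mid\mathfrak e].$$
With $\rho_k$ the value of $\rho$ for $\mathfrak e_k$, define
$$S_k=\log X_0+\rho_1+\dots+\rho_k,\qquad T=\inf\{k:X_k=0\},\qquad A=\sup_k X_k .$$

We assume the following.

**(H1)** $\mathbb E\rho=0$, $\ \sigma^2:=\mathbb E\rho^2\in(0,\infty)$, and $\mathbb E[(\xi_0/\mu)^2]<\infty$.

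**(H2)** $\mathbb E\eta_{ii}=1$, $\operatorname{Var}\eta_{ii}>0$ and $\mathbb E\eta_{il}^2<\infty$ for $1\le i\le l\le N$, and $\mathbb E\eta_{i,i+1}>0$ for $i<N$.

**(H3)** $\theta>0$ a.s., and $\mathbb P(\Theta>y)=o((\log y)^{-2})$ as $y\to\infty$.

**Theorem 1.** *Under (H1)–(H3), the constant $K=-\mathbb E S_T$ lies in $(0,\infty)$, and*
$$\mathbb P(\mathbf Z_n\ne\mathbf 0)\sim\frac{2^{N-1}K}{\log n}.\tag{1}$$
*For all $t_1,\dots,t_N>0$,*
$$\lim_{n\to\infty}\mathbb P\Big(\frac{\log Z_{nj}}{\log n}\le t_j,\ 1\le j\le N\ \Big|\ Z_{n1}>0\Big)=1-\frac1{1+\max(0,\min_j(t_j-j))}.\tag{2}$$

Here $\log0=-\infty$. This contains the main theorem of Vatutin and Liu [VL, Theorem 6]. (We follow the arXiv version of [VL].) The hypotheses differ in two places.

First, with $\mu_2=\mathbb E[\xi_0(\xi_0-1)\mid\mathfrak e]$, they assume $\mathbb E\mu^{-1}<\infty$ and $\mathbb E[\mu_2\mu^{-2}(1+\log^+\mu)]<\infty$. This implies the last condition of (H1), since $\mathbb E[(\xi_0/\mu)^2]=\mathbb E[\mu_2\mu^{-2}]+\mathbb E\mu^{-1}$.

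Second, they use $\mathbb E\Theta<\infty$ without listing it. This is the quantity $\mathbb E\|\mathbf Y_1\|$ in the proof of their Lemma 8. The tail condition in (H3) is much weaker. Some such condition is necessary: Section 6 shows that (1) can fail if the exponent $2$ in (H3) is lowered.

### Previous work

For $N=1$, Vatutin, Dyakonova, Jagers and Sagitov [VDJS] proved (1) under stronger tail conditions. For general $N$, and for (2), the only proof I know is that of [VL]. It uses four outside results:

1. Afanasyev's theorem [Af] that $\mathbb P(A>y)\sim K/\log y$. This is proved in [Af] for linear-fractional offspring laws. Both [VDJS] and [VL] state, without details, that [GK] and [AGKV] allow this restriction to be removed.
2. The asymptotics $\mathbb P(T>m)\sim c/\sqrt m$ of Kozlov [Ko] and Geiger and Kersting [GK].
3. Foster and Ney's asymptotics [FN1, FN2] for the survival probability and the first two moments in a constant environment.
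4. Karamata's Tauberian theorem.

### What is new

The proof below uses none of these four results. Besides elementary inequalities and convergence theorems, it needs only the law of large numbers, Wald's identities, and two textbook facts: a nondegenerate centred random walk has $\liminf S_k=-\infty$, and it leaves any bounded interval in finite mean time.

The main simplification is Lemma 1. It yields Afanasyev's theorem for general offspring laws, with the formula $K=-\mathbb ES_T$, which I have not found in the literature. One two-sided inequality, (7) below, replaces the Foster–Ney theory. Finally, (1) and (2) both follow from a single statement, that the maximum $A$ determines the orders of magnitude of all the $Z_{nj}$.

To state it, call a sequence of events *negligible* if their probabilities are $o(1/\log n)$. Write $G_n\approx G_n'$ if the symmetric difference is negligible. For $t\in[-\infty,\infty)$ define
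$$\gamma_1(t)=\max(t,1),\qquad \gamma_{j+1}(t)=\max\big(\gamma_j(t)-1,\ \gamma_j(t)/2\big).$$
Each $\gamma_j$ is nondecreasing, and
$$\gamma_j(t)=2^{1-j}\ \text{ for }t\le1,\qquad \gamma_j(t)=t-j+1\ \text{ for }t\ge j.\tag{3}$$

**Theorem 2.** *Under (H1)–(H3), for $1\le j\le N$ and $t\in[-\infty,\infty)$, with $n^{-\infty}=0$,*
$$\{Z_{nj}>n^t\}\approx\{A>n^{\gamma_j(t)}\}.$$

This also gives the limit law conditioned on $\mathbf Z_n\neq\mathbf 0$ for every $N$; see (10). In [VL, Theorem 10] that law is obtained for $N=2$ by a separate argument.

Several ideas are borrowed. Comparing the population with the associated random walk is classical [Ko, AGKV], and Lemma 1 uses a standard Foster–Lyapunov drift argument. That the defect in Wald's identity governs the tails of a stopped martingale is a known principle [AGY, GN]; we prove the case we need. The conditioning on the type $0$ history and the use of the law of large numbers in Lemma 3 follow [VL].

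**Notation.** The letters $c,C$ denote positive constants that may change from line to line. We put $\log^+y=\log\max(y,1)$. The $\sigma$-field $\mathcal F_k$ is generated by $\mathfrak e_1,\dots,\mathfrak e_k$ and the offspring vectors of the type $0$ particles of generations $0,\dots,k-1$. Thus $\mathfrak e_{k+1}$ is independent of $\mathcal F_k$.

## 2. The type 0 population

**Lemma 1.** *Let $\Delta=\sup_{k\le T}|\log^+X_k-S_k|$. Then $\sup_{x\ge1}\mathbb E_x\Delta<\infty$.*

*Proof.* We first bound the error made in one step from $x\ge1$. Put
$$D=\log^+X_1-\log(\mu x),\qquad W=\frac{X_1}{\mu x},$$
where $\mu$ belongs to $\mathfrak e_1$. Given $\mathfrak e_1$, the variable $W$ is an average of $x$ independent copies of $\xi_0/\mu$, each with mean $1$. So $\mathbb E_x(W-1)^2\le C/x$ by (H1).

If $W\ge\frac12$, then $X_1\geq 1$ and $|D|=|\log W|\le2|W-1|$. If $W<\frac12$, then $\log^+X_1$ lies between $0$ and $\log(\mu x)$, so $|D|\le|\rho|+\log x$. In both cases
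$$|D|\le2|W-1|\,(1+|\rho|+\log x).$$
By Cauchy–Schwarz, $\mathbb E_x|D|\le Cx^{-1/2}(1+\sigma+\log x)\le Cx^{-1/3}$. Summing the one-step errors with the Markov property gives
$$\mathbb E_x\Delta\le C\,\mathbb E_x\sum_{k<T}X_k^{-1/3}.\tag{4}$$

Now let $\phi(x)=x^{-1/3}$ for $x\ge1$, and let $\phi(0)=B\ge1$. We claim that for suitable $B$ and $\delta>0$,
$$\mathbb E_x\phi(X_1)\ge(1+\delta)\phi(x)\qquad\text{for all }x\ge1.$$
As $x\to\infty$, we have $X_1/x\to\mu$ by the law of large numbers. Fatou's lemma and the strict Jensen inequality give
$$\liminf_{x\to\infty}\frac{\mathbb E_x[\phi(X_1);X_1>0]}{\phi(x)}\ge\mathbb Ee^{-\rho/3}>1 .$$
So the claim holds for some $\delta>0$ and all $x>x_0$, whatever $B$ is. Also $\mathbb P_x(X_1=0)>0$ for every $x$, because $\mathbb P(\mu<1)>0$. Hence a large $B$ makes the claim hold for $x\le x_0$ too.

It follows that $\delta\,\mathbb E_x[\phi(X_k);k<T]\le\mathbb E_x\phi(X_{k+1})-\mathbb E_x\phi(X_k)$. Sum over $k$. Since $0\le\phi\le B$, the expectation on the right of (4) is at most $B/\delta$. ∎

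For $L>\log X_0$, define the stopping time
$$\tau=T\wedge\min\{k:|S_k|>L\}.$$

**Lemma 2.** *We have $T<\infty$ a.s. and $K=-\mathbb ES_T\in(0,\infty)$. As $y,L\to\infty$,*
$$\mathbb P(A>y)\sim\frac K{\log y},\qquad \mathbb P(\tau<T)=O(1/L),\qquad\mathbb E\tau=O(L).$$

*Proof.* Fix $x\ge1$ and work under $\mathbb P_x$. We have $S_k\ge-\Delta$ for $k\le T$, while $\liminf S_k=-\infty$. Hence $T<\infty$ a.s., and $|S_T|\le\Delta$. Put $K_x=\log x-\mathbb E_xS_T$.

Since $\tau\ge1$ and $\mathbb E_x\tau<\infty$, Wald's identities give
$$\mathbb E_xS_\tau=\log x,\qquad \mathbb E_xS_\tau^2=\log^2x+\sigma^2\mathbb E_x\tau,\qquad \mathbb E_xf(\rho_\tau)\le\mathbb E_x\tau\cdot\mathbb Ef(\rho)\tag{5}$$
for every $f\ge0$. The last relation uses $f(\rho_\tau)\le\sum_{k=1}^\tau f(\rho_k)$.

*The bounds on $\tau$.* From $S_\tau\ge-\Delta$ and (5) we get $\mathbb E_x|S_\tau|\le\log x+2\mathbb E_x\Delta$. Therefore
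$$\mathbb P_x(\tau<T)\le\mathbb P_x(|S_\tau|>L)=O(1/L).$$
Next, $|S_\tau|\le L+|\rho_\tau|$, so $S_\tau^2\le2L|S_\tau|+4\rho_\tau^2\mathbf 1\{|\rho_\tau|>L\}$. By (5),
$$\sigma^2\,\mathbb E_x\tau\le O(L)+4\,\mathbb E_x\tau\cdot\mathbb E[\rho^2;|\rho|>L].$$
The last factor tends to $0$, so $\mathbb E_x\tau=O(L)$.

*Gambler's ruin.* Let $U=\{S_\tau>L\}$. Off $U$, either $\tau=T$ or $S_\tau<0$, so $|S_\tau|\le\Delta$. Almost surely, for all large $L$, we have $\tau=T$ and $U$ fails. By (5) and dominated convergence,
$$\mathbb E_x[S_\tau;U]=\log x-\mathbb E_x[S_\tau;U^c]\longrightarrow K_x .$$
Fix $\varepsilon\in(0,1)$. On $U$,
$$L<S_\tau\le(1+\varepsilon)L+\rho_\tau\mathbf 1\{\rho_\tau>\varepsilon L\}.$$
By (5), the mean of the last term is at most $O(L)\,\mathbb E[\rho;\rho>\varepsilon L]$. This tends to $0$ because $\mathbb E\rho^2<\infty$. As $\varepsilon$ is arbitrary, $L\,\mathbb P_x(U)\to K_x$.

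*From $S$ to $A$.* Suppose $\Delta\le\varepsilon L$. On $U$ we then have $\log A>(1-\varepsilon)L$. Off $U$ we have $\tau=T$, since $S_\tau\ge-\Delta>-L$, and so $\log A\le(1+\varepsilon)L$. As $\Delta$ is integrable, $\mathbb P_x(\Delta>\varepsilon L)=o(1/L)$. Thus
$$\mathbb P_x(\log A>(1+\varepsilon)L)-o(1/L)\le\mathbb P_x(U)\le\mathbb P_x(\log A>(1-\varepsilon)L)+o(1/L).$$
Hence $\mathbb P_x(A>y)\log y\to K_x$.

*Positivity.* A union bound over the $x$ initial particles gives $\mathbb P_x(A>y)\le x\,\mathbb P(A>y/x)$, so $K_x\le xK_1$. By Lemma 1, $K_x\ge\log x-C$ with $C$ independent of $x$. Taking $x$ large shows that $K=K_1>0$. ∎

## 3. The emigrants

An *emigrant* is a particle of nonzero type whose mother has type $0$. Emigrants are born only in generations $1,\dots,T$. Let $I$ be their total number, and $I_1$ the number of type $1$.

**Lemma 3.** *For fixed $a,\varepsilon>0$, the following events are negligible:*
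$$\{T>n^\varepsilon\},\qquad\{I>n^\varepsilon A\},\qquad\{A>n^{a+\varepsilon},\ I_1\le n^a\}.$$

*Proof.* Let $Y_k$ be the number of emigrants born in generation $k$. Put $V_k=1+Y_k/X_{k-1}$ for $1\le k\le T$, and $V=\sum_{k=1}^TV_k$. Then $T\le V$ and $I\le AV$. So for the first two events it suffices to show $\mathbb P(V>y)=o(1/\log y)$.

On $\{k\le T\}$ we have $\mathbb E[V_k\mid\mathcal F_{k-1},\mathfrak e_k]=1+\Theta(\mathfrak e_k)$. On that event, Jensen's inequality gives
$$\mathbb E[\min(1,V_k/y)\mid\mathcal F_{k-1}]\le\beta:=\mathbb E\min\big(1,(1+\Theta)/y\big).$$
By (H3), $0<\beta\le y^{-1/2}+\mathbb P(1+\Theta>\sqrt y)=o((\log y)^{-2})$. If $V>y$ and $\tau=T$, then $\sum_{k=1}^\tau\min(1,V_k/y)\ge1$. By Markov's inequality and Lemma 2,
$$\mathbb P(V>y)\le\mathbb P(\tau<T)+\beta\,\mathbb E\tau\le C(1/L+\beta L).$$
Taking $L=\beta^{-1/2}$ gives $\mathbb P(V>y)=O(\sqrt\beta)=o(1/\log y)$.

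For the third event, let $x=\lceil n^{a+\varepsilon}\rceil$ and stop at the first $k$ with $X_k>n^{a+\varepsilon}$. The strong Markov property gives
$$\mathbb P(A>n^{a+\varepsilon},\ I_1\le n^a)\le\mathbb P(A>n^{a+\varepsilon})\ \mathbb P_x(Z_{11}/x\le n^{-\varepsilon}).$$
The first factor is $O(1/\log n)$. The second tends to $0$, because $Z_{11}/x$ converges in law to $\theta>0$ by the law of large numbers. ∎

## 4. The descendants of one emigrant

Let $\mathbf P_i$ and $\mathbf E_i$ refer to the process started from one particle of type $i\ge1$. This process does not depend on the environment.

**Lemma 4.** *Fix $j$ and $t\ge1$, and put $q_i(m)=1-\mathbf E_i\big[(1-n^{-t})^{Z_{mj}}\big]$. For large $n$, all $m\in[n/2,n]$ and all $i\geq1$,*
$$q_i(m)\le Cn^{-\gamma_j(t)},\qquad q_1(m)\ge cn^{-\gamma_j(t)},\qquad \mathbf P_i(Z_{mj}>0)\le Cn^{-2^{1-j}}.\tag{6}$$

*Proof.* Types above $j$ have no descendants of type $j$, so we may delete them and assume $j=N$. For $u\in[0,1]^N$ let
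$$F_i(u)=1-\mathbb E\prod_{l\ge i}(1-u_l)^{\eta_{il}}.$$
Each $F_i$ is nondecreasing in every coordinate. With $u_{N+1}=0$, there are $c_0,C_0>0$ such that
$$u_i-C_0u_i^2+c_0u_{i+1}\ \le\ F_i(u)\ \le\ u_i-c_0u_i^2+C_0\sum_{l>i}u_l.\tag{7}$$

For the upper bound, use $F_i(u)\le\sum_{l\ge i}\mathbb E[1-(1-u_l)^{\eta_{il}}]$, the inequality $1-(1-s)^k\le ks-s^2\mathbf 1\{k\ge2\}$, and $\mathbb P(\eta_{ii}\ge2)>0$.

For the lower bound, let $R=u_i\eta_{ii}+\delta u_{i+1}\eta_{i,i+1}$ with $\delta\in(0,1]$ and $\eta_{N,N+1}=0$. Then
$$F_i(u)\ge\mathbb E[1-e^{-R}]\ge\mathbb ER-\tfrac12\mathbb ER^2\ge u_i-u_i^2\,\mathbb E\eta_{ii}^2+\delta u_{i+1}\big(\mathbb E\eta_{i,i+1}-\delta\,\mathbb E\eta_{i,i+1}^2\big),$$
and we take $\delta$ small.

*The first two bounds in (6).* By the branching property, $q(m+1)=F(q(m))$, with $q(0)=(0,\dots,0,n^{-t})$. Put $w_i=n^{-\gamma_{N-i+1}(t)}$. The definition of the exponents says that
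$$w_N=n^{-t}\le1/n,\qquad w_{i+1}=\max(w_i/n,\ w_i^2)\le w_i.$$
Let $r=\lfloor n/(2N)\rfloor$. It suffices to prove, by downward induction on $i$, that
$$q_i(m)\le Cw_i\quad(0\le m\le n),\qquad q_i(m)\ge cw_i\quad((N-i)r\le m\le n).\tag{8}$$

For $i=N$, (7) gives $q_N(m)\le w_N\le1/n$, and then $q_N(m+1)\ge(1-C_0/n)q_N(m)$. This proves (8). Now let $i<N$ and assume (8) for all larger indices.

For the upper bound put $v_m=Bw_i(1+m/n)$, which is at most $1$ for $m\le n$ and large $n$. We have $q_i(0)=0\le v_0$. If $m<n$ and $q_i(m)\le v_m$, then monotonicity of $F_i$ and (7) give
$$q_i(m+1)\le v_m-c_0B^2w_i^2+C(w_i/n+w_i^2)\le v_{m+1},$$
provided $B$ is a large enough constant. So $q_i(m)\le2Bw_i$ for $m\le n$.

For the lower bound put $m_0=(N-i-1)r$ and $v_m=bw_i(m-m_0)/n$. We have $q_i(m_0)\ge0=v_{m_0}$. If $m_0\le m<n$ and $q_i(m)\ge v_m$, then in the same way
$$q_i(m+1)\ge v_m-C_0b^2w_i^2+c(w_i/n+w_i^2)\ge v_{m+1},$$
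provided $b$ is a small enough constant. So $q_i(m)\ge bw_ir/n$ for $m_0+r\le m\le n$. This proves (8).

*The third bound in (6).* The probabilities $p_i(m)=\mathbf P_i(\mathbf Z_m\ne\mathbf 0)$ are positive, nonincreasing in $m$, and satisfy $p(m+1)=F(p(m))$. By (7), $1/p_N(m+1)\ge1/p_N(m)+c_0$, so $p_N(m)=O(1/m)$. For $i<N$, sum the upper bound in (7) over the times $m,\dots,2m-1$ to get
$$c_0\,m\,p_i(2m)^2\le1+C_0\,m\sum_{l>i}p_l(m).$$
Downward induction gives $p_i(m)=O(m^{-2^{i-N}})$, which implies the claim. ∎

## 5. Proof of the theorems

*Proof of Theorem 2.* Let $G_n=\{Z_{nj}>n^t\}$ and $\gamma=\gamma_j(t)$. We claim that for large $n$, on $\{T\le n/2\}$,
$$\mathbb P(G_n\mid\mathcal F_\infty)\le CIn^{-\gamma},\qquad \mathbb P(G_n^c\mid\mathcal F_\infty)\le4\exp(-cI_1n^{-\gamma}).\tag{9}$$

Given $\mathcal F_\infty$, the emigrants start independent processes. On $\{T\le n/2\}$, each of these has run for between $n/2$ and $n$ generations at time $n$.

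First let $t\ge1$, and put $\pi=\mathbb E[(1-n^{-t})^{Z_{nj}}\mid\mathcal F_\infty]$. This is a product with one factor $1-q_i(n-k)$ for each emigrant of type $i$ born in generation $k$. By Lemma 4,
$$1-\pi\le CIn^{-\gamma},\qquad \pi\le\exp(-cI_1n^{-\gamma}).$$
Since $\frac14\le(1-1/y)^y\le\frac12$ for $y\ge2$, Markov's inequality gives $\mathbb P(G_n\mid\mathcal F_\infty)\le2(1-\pi)$ and $\mathbb P(G_n^c\mid\mathcal F_\infty)\le4\pi$. This proves (9) for $t\ge1$.

If $t<1$, then $\gamma=\gamma_j(1)=2^{1-j}$ and $\{Z_{nj}>n\}\subset G_n\subset\{Z_{nj}>0\}$. The first part of (9) follows from the third bound in (6) by a union bound. The second part follows from the case $t=1$.

Now fix $0<\varepsilon<\min(1,\gamma/2)$ and apply Lemma 3 with $a=\gamma+\varepsilon$. Outside a negligible $\mathcal F_\infty$-measurable event, we have $T\le n/2$ and the following.

- If $A\le n^{\gamma-2\varepsilon}$, then $I\le n^{\gamma-\varepsilon}$, so $\mathbb P(G_n\mid\mathcal F_\infty)\le Cn^{-\varepsilon}$.
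- If $A>n^{\gamma+2\varepsilon}$, then $I_1>n^{\gamma+\varepsilon}$, so $\mathbb P(G_n^c\mid\mathcal F_\infty)\le4\exp(-cn^\varepsilon)$.

Therefore
$$\mathbb P\big(G_n\,\triangle\,\{A>n^\gamma\}\big)\le\mathbb P(n^{\gamma-2\varepsilon}<A\le n^{\gamma+2\varepsilon})+o(1/\log n).$$
By Lemma 2, the right side multiplied by $\log n$ tends to $K/(\gamma-2\varepsilon)-K/(\gamma+2\varepsilon)$. Let $\varepsilon\to0$. ∎

*Proof of Theorem 1.* The relation $\approx$ is preserved by complements, finite unions and finite intersections. Put $g=\min_j\gamma_j(t_j)$. Theorem 2 and (3) give
$$\{\mathbf Z_n\ne\mathbf 0\}\approx\{A>n^{2^{1-N}}\},\qquad\{Z_{n1}>0\}\approx\{A>n\},\qquad\bigcap_j\{Z_{nj}\le n^{t_j}\}\approx\{A\le n^g\}.$$
By Lemma 2, $K\in(0,\infty)$ and $\mathbb P(A>n^a)\sim K/(a\log n)$ for every $a>0$. The first relation now gives (1). The other two show that the limit in (2) equals $1-1/\max(1,g)$.

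By (3) and monotonicity, $\max(1,\gamma_j(t))=1+\max(0,t-j)$. Hence $\max(1,g)=1+\max(0,\min_j(t_j-j))$, which proves (2). ∎

The first and third relations also give, for every $N$,
$$\lim_{n\to\infty}\mathbb P\big(Z_{nj}\le n^{t_j},\ 1\le j\le N\ \big|\ \mathbf Z_n\ne\mathbf 0\big)=1-\frac{2^{1-N}}{\min_j\gamma_j(t_j)}.\tag{10}$$
For $N=2$ this is [VL, Theorem 10].

## 6. The tail condition in (H3) is needed

This section is not used in the proofs above. Fix $0<a<2$. Take a type $0$ process satisfying the assumptions of [VL], so that $\mathbb P(T>m)\sim c/\sqrt m$ by [GK, Theorem 1]. Independently of its law for $\xi_0$, let each environment specify a positive integer $\theta$ with $\mathbb P(\theta\ge n)\sim(\log n)^{-a}$. Put $\xi_1=\theta$ and $\xi_2=\dots=\xi_N=0$, and let the other types satisfy (H2). Every hypothesis listed in [VL, Theorem 6] then holds.

Let $m=\lceil(\log n)^a\rceil$. By independence, with probability at least $c/\sqrt m$ we have $T>m$ and one of the first $m$ environments has $\theta\ge n$. On that event at least $n$ type $1$ emigrants are born by time $m$. By Lemma 4 with $j=t=1$, each of them independently has descendants at time $n$ with probability at least $c/n$. So
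$$\mathbb P(\mathbf Z_n\ne\mathbf 0)\ge c(\log n)^{-a/2},$$
and (1) fails for every finite constant $K$. Thus the exponent $2$ in (H3) cannot be lowered.
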